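\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\br}{{\bm r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}[1]{\textit{\textbf{#1}}}

\title{Moduli of Zero Sets for Spaces of Analytic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Jensen's formula is the only restriction on the moduli of the zeros of an analytic function of prescribed radial growth. There is an absolute constant $C_0$ such that any positive numbers $r_1,\dots,r_n$ are the moduli of the zeros of a monic polynomial $P$ with $|P(z)|\le C_0\prod_j\max\{|z|,r_j\}$ on the whole plane. This characterizes the moduli of zero sets in every Bergman or Bargmann--Fock space with a radial weight. It follows that two such spaces have the same zero sets only if they are equal. We also prove that in the disk, the same criterion governs independent uniform arguments if and only if the weight is doubling. This gives the sharp form of theorems of LeBlanc, Bomash, and Nowak and Waniurski.
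\end{abstract}

\maketitle

\section{Introduction}

Jensen's formula bounds the number of zeros of an analytic function in terms of its growth. For the Hardy spaces, the resulting bound is the Blaschke condition, which describes the zero sets completely. For the Bergman spaces in the disk and the Bargmann--Fock spaces in the plane, the arguments of the zeros matter too; see \cite[Chapter 4]{HKZ}, \cite[Chapter 4]{DS} and \cite[Chapter 5]{Zhu}. Lyons and Zhai \cite{LZ} found that for the zeros of a Gaussian power series, Jensen's formula nevertheless gives the exact answer in every space with a radial weight. The moduli of those zeros are random. Here we prescribe the moduli arbitrarily and show that the arguments can always be chosen so that Jensen's formula is exact up to an absolute constant. Earlier work is reviewed in Section~\ref{s.hist}.

We use the spaces of \cite{LZ}. Throughout, $\mu$ is a non-zero finite measure on $(0,\infty)$, the supremum of its support is $r_\mu\in(0,\infty]$, and $\mu(\{r_\mu\})=0$. For $0<p<\infty$ and $f$ analytic in $\{|z|<r_\mu\}$, put
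\[
M_p(r,f):=\Bigl(\frac1{2\pi}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta\Bigr)^{1/p},
\qquad
\|f\|_{A^p(\mu)}:=\Bigl(\int M_p(r,f)^p\,d\mu(r)\Bigr)^{1/p}.
\]
The functions of finite norm form $A^p(\mu)$, a \dfn{weighted Bergman space} if $r_\mu=1$ and a \dfn{weighted Bargmann--Fock space} if $r_\mu=\infty$. The choice $d\mu=p\alpha re^{-p\alpha r^2/2}\,dr$ gives the classical space $B^p_\alpha(\C)$. Zeros are counted with multiplicity, and $Z(f)$ is the multiset of zeros of $f$. A multiset $Z$ is a \dfn{zero set} for a space if $Z=Z(f)$ for some $f\not\equiv0$ in the space. It is a \dfn{uniqueness set} if no $f\not\equiv0$ in the space has $Z(f)\supseteq Z$.

A \dfn{radial sequence} in $[0,R)$ is a finite or infinite non-decreasing sequence $\br=\langle r_j\rangle$ with finitely many terms in each compact subinterval of $[0,R)$. If $m$ of its terms are $0$, its \dfn{Jensen function} is
\[
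J_\br(r):=r^m\prod_{r_j>0}\max\{1,r/r_j\}\qquad(0<r<R).
\]
Suppose that the zeros of $f$ have moduli $\br$ and that $f(z)/z^m\to1$ as $z\to0$. Jensen's formula says that $J_\br(r)$ is the geometric mean of $|f|$ on $\{|z|=r\}$. Thus no such $f$ can be smaller than $J_\br$. Our main theorem says that one of them is nowhere much larger.

\begin{thm}\label{t.main}
There is an absolute constant $C_0$ with the following property. For every $R\in(0,\infty]$ and every radial sequence $\br$ in $[0,R)$, there is a function $f$, analytic in $\{|z|<R\}$, whose zeros have moduli exactly $\br$, with $f(z)/z^m\to1$ as $z\to0$ and
\begin{equation}\label{e.main}
|f(z)|\le C_0J_\br(|z|)\qquad(0<|z|<R).
\end{equation}
Consequently, for every $\mu$ with $r_\mu=R$ and every $p\in(0,\infty)$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $J_\br\in L^p(\mu)$;
\item $f\in A^p(\mu)$;
\item some multiset with moduli $\br$ is an $A^p(\mu)$-zero set;
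\item some multiset with moduli $\br$ is not an $A^p(\mu)$-uniqueness set.
\end{enumerate}
\end{thm}

No regularity of $\br$ or of $\mu$ is assumed, and one function $f$ serves for all $p$ and $\mu$. The bound \eqref{e.main} applies equally to spaces defined by a radial majorant or a mixed norm. For the classical Bargmann--Fock spaces, the theorem reads as follows.

\begin{cor}\label{c.fock}
A radial sequence $\br$ in $[0,\infty)$ is the sequence of moduli of a $B^p_\alpha(\C)$-zero set if and only if
\[
\int_0^\infty J_\br(r)^pe^{-p\alpha r^2/2}\,r\,dr<\infty .
\]
\end{cor}

For example, let $r_n=\sqrt{(n+a)/\alpha}$ for $n\ge1$, where $a>-1$. Stirling's formula gives $J_\br(r)\asymp r^{-a-1/2}e^{\alpha r^2/2}$ as $r\to\infty$, so these moduli occur precisely when $a>2/p-1/2$.

Theorem~\ref{t.main} comes from an inequality for polynomials.

\begin{thm}\label{t.poly}
There is an absolute constant $C_0$ such that for all $n$ and all $r_1,\dots,r_n>0$, there are $z_1,\dots,z_n\in\C$ with $|z_j|=r_j$ and
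\[
\prod_{j=1}^n|z-z_j|\le C_0\prod_{j=1}^n\max\{|z|,r_j\}\qquad\text{for all }z\in\C.
\]
\end{thm}

Thus the maximum of the polynomial is comparable to its geometric mean on all circles about $0$ simultaneously. The case $n=1$ shows that $C_0\ge2$; we do not know the best constant.

\begin{proof}[Proof of Theorem~\ref{t.main} from Theorem~\ref{t.poly}]
Zeros at the origin are supplied by a factor $z^m$, so assume first that $m=0$. Theorem~\ref{t.poly} gives polynomials $f_n$ with $f_n(0)=1$ and $|f_n(z)|\le C_0J_\br(|z|)$ whose zeros have moduli $r_1,\dots,r_n$. If $\br$ is finite, take the last of them. Otherwise, a subsequence converges locally uniformly in $\{|z|<R\}$ to some $f$ with $f(0)=1$ that satisfies \eqref{e.main}. By Hurwitz's theorem, the zeros of $f$ have moduli $\br$.

The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are now clear. Suppose that $0\not\equiv g\in A^p(\mu)$ vanishes on a multiset with moduli $\br$. Jensen's formula gives $c>0$ and an integer $k\ge0$ such that $M_p(r,g)\ge cr^kJ_\br(r)$. Since $J_\br$ is bounded near $0$, (i) follows.
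\end{proof}

Many pairs of the spaces $A^p(\mu)$ are known to have different zero sets. Our second theorem says that this is so for every pair.

\begin{thm}\label{t.rigid}
Let $r_\mu=r_\nu$ and $p,q\in(0,\infty)$, and suppose that $A^p(\mu)$ and $A^q(\nu)$ contain the polynomials. Unless $p=q$ and $A^p(\mu)=A^q(\nu)$, one of the two spaces has a zero set that is a uniqueness set for the other.
\end{thm}

Finally, we ask when almost every choice of arguments will do. The \dfn{randomization} of $\br$ is $\langle r_je^{i\theta_j}\rangle$, where the $\theta_j$ are independent and uniform in $[0,2\pi]$. When $r_\mu=1$, write $\hat\mu(r):=\mu([r,1))$. Call $\mu$ \dfn{doubling} if $\hat\mu(r)\le D\,\hat\mu((1+r)/2)$ for some $D$ and all $r\in[0,1)$. The standard weights $(1-r^2)^\alpha\,dr$, $\alpha>-1$, are doubling.

\begin{thm}\label{t.random}
Let $p\in(0,\infty)$.
\begin{enumerate}[\rm(i)]
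\item Suppose that $r_\mu=1$ and $\mu$ is doubling. Then the randomization of a radial sequence $\br$ is a.s.\ an $A^p(\mu)$-zero set if and only if $J_\br\in L^p(\mu)$.
\item Suppose that $r_\mu=1$ and $\mu$ is not doubling, or that $\mu$ is the measure defining $B^p_\alpha(\C)$. Then there is a radial sequence $\br$ with $J_\br\in L^p(\mu)$ whose randomization is a.s.\ an $A^p(\mu)$-uniqueness set.
\end{enumerate}
\end{thm}

In particular, Theorem~\ref{t.main} cannot be proved by choosing the arguments independently and uniformly.

\subsection{History of Zero Sets}\label{s.hist}

A zero set of the unweighted Bergman space that lies on a radius satisfies the Blaschke condition \cite{SS}, although general zero sets need not \cite{H74}. Hence the moduli of a set do not decide whether it is a zero set. The question that they can decide is whether some choice of arguments gives one. Horowitz drew necessary conditions from Jensen's formula in \cite{H74}, and he studied this question for spaces in the disk in \cite{H94,H95}, under the name of radial zero sets. For the standard Bergman weights, the existence of good arguments is much easier than Theorem~\ref{t.main}, as the short proof of Theorem~\ref{t.random}(i) shows, and we claim no novelty for that special case. To our knowledge, no earlier result treats arbitrary radial weights or gives the bound \eqref{e.main}. For recent work on $B^2_\alpha(\C)$ with the arguments specified as well, see Hou and Ma \cite{HM} and Hou and Yang \cite{HY}. We do not address that problem.

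Horowitz \cite{H74} showed that Bergman zero sets depend on $p$. Sevast'yanov and Dolgoborodov \cite{SD} distinguished all the Bergman spaces with standard weights, and Zhu \cite{Zhu} distinguished the spaces $B^p_\alpha(\C)$ with different $\alpha$. Lyons and Zhai \cite{LZ} proved conjectures of Shapiro \cite{Sh} on Gaussian series and answered Zhu's question about different $p$. One consequence of their work is this: if
\[
\Bigl(\sum_na_n^2r^{2n}\Bigr)^{1/2}\in L^p(\mu)\setminus L^q(\nu),
\]
then some $A^p(\mu)$-zero set is an $A^q(\nu)$-uniqueness set, and some union of two disjoint $A^p(\mu)$-zero sets is an $A^{q/2}(\nu)$-uniqueness set.

Both conclusions also follow from Theorem~\ref{t.main}. We may take $a_0\ne0$. By Proposition~\ref{p.slopes} below, the displayed function is comparable to some $J_\br$ with $m=0$. Use the corresponding $Z(f)$, and its union with a generic rotation of itself, whose Jensen function is $J_\br^2$. Conversely, Theorem~\ref{t.rigid} does not need exact moduli; in its proof, Gaussian series with suitably lacunary coefficients could replace our $f$.

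Random arguments in the disk were studied by LeBlanc \cite{LeB}, Bomash \cite{Bom}, and Nowak and Waniurski \cite{NW}. Write $\varphi(r):=\sum_{r_j\le r}(1-r_j)$. The last of these papers shows that the randomization is a.s.\ a zero set for the unweighted space $A^p$ if
\[
\int_0^1e^{p\varphi(r)}\log^{1+\epsilon}\frac1{1-r}\,dr<\infty\quad\text{for some }\epsilon>0.
\]
Theorem~\ref{t.random}(i) removes the logarithm, replaces $e^{\varphi}$ by $J_\br$, and thereby reaches a condition that is also necessary. Like these authors, we bound the expected norm of a product of independent Blaschke-type factors. For random zero sets in the plane, see \cite{CLP,FT,Kon}; the Bargmann--Fock case of Theorem~\ref{t.random}(ii) should be compared with Kononova's work \cite{Kon} on the critical density.

Theorem~\ref{t.main} also belongs to the theory of approximation of subharmonic functions by $\log|f|$. For general functions of finite order, Yulmukhametov \cite{Yul} obtained an error $O(\log|z|)$ off a small set; Lyubarskii and Malinnikova \cite{LM} obtained sharp bounds in the mean. Bounded error away from the zeros is known when the Laplacian is doubling \cite{MMO}, and for regular radial weights \cite{BDK}. In those constructions the moduli of the zeros are not prescribed. It is also worth recalling a problem of Erd\H{o}s that resembles Theorem~\ref{t.poly} but has the opposite answer. For no sequence $\langle z_j\rangle$ on the unit circle are the products $\prod_{j\le n}(z-z_j)$ uniformly bounded there \cite{Wag}; their maxima are infinitely often as large as a power of $n$ \cite{Beck}.

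\subsection{Horowitz's Approach}\label{s.approach}

The examples in \cite{H74} are products of factors $1-(z/s)^k$, whose zeros form regular polygons. This method needs the moduli to be repeated. Even then, it does not give Theorem~\ref{t.poly}. For $k=1,\dots,n$, put a regular $2^k$-gon, rotated in any way, on the circle of radius $2^{-2^{-k}}$. On the unit circle, the ratio of the two products in Theorem~\ref{t.poly} is
\[
\prod_{k=1}^n\bigl|1-\tfrac12e^{i\phi_k}z^{-2^k}\bigr|,
\]
whose mean square is $(5/4)^n$. Each scale makes a bounded error, but the errors accumulate.

We let the zeros at fine scales cancel the errors made at coarser ones. To do so, we distribute the zeros along each circle with a density that is larger where the polynomial is too large and smaller where it is too small. This feedback imitates Debye screening in electrostatics. Since the polynomial depends in turn on its zeros, we use Brouwer's fixed-point theorem. A maximum principle then bounds the error.

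One part of the polygon method remains useful: it works with the largest term of a power series. Suppose that $W(r)=\sup_{k\ge0}c_kr^k$, with $c_k\ge0$, is finite and positive on $(0,R)$. Then $\log W$ is a convex function of $\log r$ with non-negative integer slopes, so $W$ is a constant multiple of a Jensen function. The next proposition shows that every integral mean has this form up to a constant. Results of this kind go back to Erd\H{o}s and K\H{o}v\'ari \cite{EK}; see also \cite{AD}. We include a proof that covers all finite $p$.

\begin{pro}\label{p.slopes}
Let $f\not\equiv0$ be analytic in $\{|z|<R\}$ and $0<p<\infty$. Put $c_k:=\inf_{0<r<R}M_p(r,f)/r^k$ and $W(r):=\sup_{k\ge0}c_kr^k$. Then $W(r)\le M_p(r,f)\le C_pW(r)$ for $0<r<R$, where $C_p$ depends only on $p$.
\end{pro}

\begin{proof}
Only the second inequality needs proof. By scaling, take $r=1<R$ and $M_p(1,f)=1$. By Hardy's convexity theorem, $\log M_p(x,f)$ is a non-decreasing convex function of $\log x$. Let $s$ be its right derivative at $x=1$, and put $k:=\lfloor s\rfloor$, $g(z):=f(z)/z^k$ and $m(x):=M_p(x,g)$. Then $m(x)\ge x^{s-k}$, the function $m$ is non-decreasing on $[1,R)$, and $m(x)/x$ is non-increasing on $(0,1]$.

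Suppose that $c_k,c_{k+1}<\eta\le1/4$. Choose $x_1,x_2$ with $m(x_1)<\eta$ and $m(x_2)<\eta x_2$. The lower bound on $m$ forces $x_1<\eta$ and $x_2>1/\eta$. Hence $m\le2\eta$ on $[x_1,2x_1]$ and $m\le\eta x_2$ on $[x_2/2,x_2]$. Since $|g|^p$ is subharmonic off $0$, we get $|g|\le C\eta$ on $\{|z|=3x_1/2\}$ and $|g|\le C\eta x_2$ on $\{|z|=3x_2/4\}$, with $C=C(p)$. Apply Cauchy's estimates on the first circle to the Laurent coefficients of $g$ of index at most $0$, and on the second circle to the others. Summing gives $1=m(1)\le C'\eta$ with $C'=C'(p)$. Therefore $\max\{c_k,c_{k+1}\}\ge\min\{1/4,1/C'\}$.
\end{proof}

\section{Proofs}

We begin with Theorem~\ref{t.poly}. Theorems~\ref{t.rigid} and \ref{t.random} are proved after it.

\begin{proof}[Proof of Theorem~\ref{t.poly}]
Write $z=e^w$ with $w=t+i\theta$, and put $t_j:=\log r_j$. Let $\delta\in(0,1/20)$ be a constant to be fixed at the end, and set
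\[
K:=\delta^{-2},\qquad \ell:=\log(1/\delta).
\]
The constants $C$ and those implied by $O(\cdot)$ are absolute; in particular, they do not depend on $\delta$.

\medskip\noindent\emph{Step 1: Scales and blocks.}
For $t\in\R$, define the local scale $\rho(t)>0$ by
\begin{equation}\label{e.rho}
\sum_j\bigl(\rho(t)-|t-t_j|\bigr)^+=K.
\end{equation}
The triangle inequality shows that $|\rho(t)-\rho(t')|\le|t-t'|$. If $|t_j-t|\le\rho(t_j)/3$, then $|t_j-t|\le\rho(t)/2$, and so $\rho(t_j)\le\frac32\rho(t)\le3(\rho(t)-|t_j-t|)$. Therefore
\begin{equation}\label{e.local}
\sum_{j:\ |t_j-t|\le\rho(t_j)/3}\rho(t_j)\le3K\qquad\text{for every }t.
\end{equation}

Partition the indices into \dfn{blocks} as follows. Let $\tau$ be the least $t_j$ not yet used. The next block is $B:=\{j:\tau\le t_j<\tau+\delta\rho(\tau)\}$. Write $\tau_B:=\tau$, $\eps_B:=\delta\rho(\tau_B)$ and $n_B:=|B|$. The intervals $[\tau_B,\tau_B+\eps_B)$ are disjoint, and $\eps_B\le2\delta\rho(t_j)$ for $j\in B$.

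Say that $B$ is \dfn{near} $t$ if $|\tau_B-t|\le\rho(t)+2\eps_B$. We claim that the blocks near $t$ satisfy
\begin{equation}\label{e.near}
\eps_B\le3\delta\rho(t),\qquad \sum_B\eps_B\le3\rho(t),\qquad \sum_Bn_B\eps_B\le18\,\delta K.
\end{equation}
The first bound follows from $\eps_B\le\delta(\rho(t)+|\tau_B-t|)\le\delta(2\rho(t)+2\eps_B)$. The second follows from the first and disjointness. For the third, let $j$ belong to a block $B$ near $t$ and put $y_j:=\rho(t)-|t_j-t|$. Then $y_j\ge-3\eps_B\ge-\rho(t_j)/3$. By \eqref{e.rho}, the sum of $\rho(t_j)$ over those $j$ with $y_j\ge\rho(t_j)/3$ is at most $3K$. Each remaining $t_j$ is within $\rho(t_j)/3$ of one of the two points $t\pm\rho(t)$, so these contribute at most $6K$ by \eqref{e.local}. Since $\eps_B\le2\delta\rho(t_j)$, the claim follows.

\medskip\noindent\emph{Step 2: The choice of arguments.}
Given $(\theta_1,\dots,\theta_n)\in[0,2\pi]^n$, put $w_j:=t_j+i\theta_j$. With $\gamma(w):=\log|1-e^{-|t|+i\theta}|$, we have
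\[
\log|e^w-e^{w_j}|=\max\{t,t_j\}+\gamma(w-w_j).
\]
Let $\chi_B$ be the uniform probability density on the disk $\{|w|<\eps_B\}$, and define
\[
U(w):=\sum_B\sum_{j\in B}(\gamma*\chi_B)(w-w_j).
\]
This function is $C^1$, is $2\pi$-periodic in $\theta$ with mean $0$ for each $t$, and tends to $0$ uniformly as $|t|\to\infty$. It depends continuously, in the supremum norm, on $(\theta_1,\dots,\theta_n)$. Moreover,
\[
\frac1{2\pi}\Delta U=\Lambda-\bar\Lambda,
\]
where $\Lambda$ is the measure with density $\sum_B\sum_{j\in B}\sum_{k\in\Z}\chi_B(w-w_j-2\pi ik)$ and $\bar\Lambda$ is the average of $\Lambda$ over translations in $\theta$.

The subharmonic function $\log|e^w-e^{w_j}|$ is at most its convolution with $\chi_B$. Convolving $\max\{t,t_j\}$ with $\chi_B$ increases it by at most $\eps_B$, and does not change it unless $|t-t_j|<\eps_B$, in which case $B$ is near $t$. Thus \eqref{e.near} gives
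\begin{equation}\label{e.reduce}
\sum_j\log|e^w-e^{w_j}|\le\sum_j\max\{t,t_j\}+U(w)+18\,\delta K.
\end{equation}
It remains to choose the arguments so that $U$ is bounded by an absolute constant.

Put $M:=\max\{1,\|U\|_\infty\}$, and for each block define
\[
F_B(\theta):=\frac{n_B}{2\pi}\int_0^\theta\Bigl(1+\frac{U(\tau_B+i\phi)}{2M}\Bigr)\,d\phi\qquad(\theta\in\R).
\]
The integrand lies in $[1/2,3/2]$, and $F_B(\theta+2\pi)=F_B(\theta)+n_B$. Give the indices in $B$, in increasing order, the new arguments $F_B^{-1}(0),\dots,F_B^{-1}(n_B-1)$. This defines a continuous map of $[0,2\pi]^n$ into itself. By Brouwer's theorem it has a fixed point, which we use from now on.

At the fixed point, the numbers $\theta_j+2\pi k$, for $j\in B$ and $k\in\Z$, enumerate $F_B^{-1}(\Z)$. The sum of a function over $\Z$ differs from its integral by at most its total variation. Hence, for every absolutely continuous $q$ with $q,q'\in L^1(\R)$,
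\begin{equation}\label{e.quad}
\biggl|\sum_{j\in B}\sum_{k\in\Z}q(\theta_j+2\pi k)-\frac{n_B}{2\pi}\int_\R q(\theta)\Bigl(1+\frac{U(\tau_B+i\theta)}{2M}\Bigr)d\theta\biggr|\le\int_\R|q'|.
\end{equation}
This is the only property of the fixed point that we shall need.

\medskip\noindent\emph{Step 3: Green's formula at an extremum.}
If $M=1$, we are done. Otherwise $|U|$ attains the value $M$. Translate the $w$-plane so that it does so at $0$; this preserves \eqref{e.near} and \eqref{e.quad}. Let $\sigma\in\{-1,1\}$ be the sign of $U(0)$, and put
\[
h:=M-\sigma U,\qquad\text{so that}\quad 0\le h\le2M\quad\text{and}\quad h(0)=0.
\]
Write $\rho_0:=\rho(0)$. The Green function of the strip $S:=\{|t|<\rho_0\}$ with pole $0$ is
\[
G(w):=\log\Bigl|\cot\frac{\pi w}{4\rho_0}\Bigr|,
\]
which we extend by $0$ outside $S$. Let $\omega$ be harmonic measure on $\partial S$ from $0$. Since $U$ and $\Delta U$ are bounded, Green's formula gives
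\begin{equation}\label{e.green}
\sigma\int G\,d(\Lambda-\bar\Lambda)=\sigma\Bigl(\int U\,d\omega-U(0)\Bigr)=-\int h\,d\omega\le0.
\end{equation}
We shall evaluate the left-hand side by means of \eqref{e.quad}.

In $S$, direct differentiation gives
\[
|\nabla G|=\frac{\pi}{2\rho_0|\sin(\pi w/2\rho_0)|}\le\frac{Ce^{-|\theta|/\rho_0}}{|w|},
\qquad
|\partial_\theta G|\le\cos\Bigl(\frac{\pi t}{2\rho_0}\Bigr)|\nabla G|\le C\,\frac{\rho_0-|t|}{\rho_0}\,|\nabla G|.
\]
Also, the mean of $G$ in $\theta$ is the one-dimensional Green function:
\begin{equation}\label{e.tent}
\frac1{2\pi}\int_\R G(t+i\theta)\,d\theta=\tfrac12(\rho_0-|t|)^+.
\end{equation}
Put $G_B:=G*\chi_B$ and $g_B(\theta):=G_B(\tau_B+i\theta)$. If $B$ is not near $0$, then $G_B$ vanishes for $\tau_B\le t\le\tau_B+\eps_B$. So all sums over blocks below may be restricted to blocks near $0$.

The Lipschitz property of $\rho$ gives $\rho_0-|\tau_B|\le\eps_B/\delta$, and hence $|\tau_B|+\eps_B\ge\delta\rho_0$. Define
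\[
\Gamma(\theta):=\frac{e^{-|\theta|/\rho_0}}{|\theta|+\delta\rho_0},
\qquad\text{so that}\quad
\int_{|\theta|}^\infty\Gamma\le C\ell e^{-|\theta|/\rho_0}\quad\text{and}\quad\int_\R|\Gamma'|=\frac2{\delta\rho_0}.
\]
The convolution of $1/|w|$ with $\chi_B$ is at most $C/(|w|+\eps_B)$, and $\eps_B\le\rho_0$. The bounds on $\nabla G$ and $\partial_\theta G$ therefore yield
\begin{equation}\label{e.grad}
|\nabla G_B(t+i\theta)|\le C\Gamma(\theta)\quad(\tau_B\le t\le\tau_B+\eps_B),
\qquad
|g_B'(\theta)|\le\frac{C\eps_B}{\delta\rho_0}\,\Gamma(\theta).
\end{equation}
Integrating the second bound from infinity, we also get
\begin{equation}\label{e.gB}
0\le g_B(\theta)\le\frac{C\ell\eps_B}{\delta\rho_0}\,e^{-|\theta|/\rho_0}.
\end{equation}

Now
\[
\int G\,d\Lambda=\sum_B\sum_{j\in B}\sum_{k\in\Z}G_B(w_j+2\pi ik).
\]
In the terms from block $B$, replace $t_j$ by $\tau_B$. By \eqref{e.grad}, and by \eqref{e.quad} with $q=\Gamma$, the error is at most
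\[
C\eps_B\sum_{j\in B}\sum_k\Gamma(\theta_j+2\pi k)\le C\eps_B\Bigl(n_B\ell+\frac1{\delta\rho_0}\Bigr).
\]
Next apply \eqref{e.quad} with $q=g_B$, which makes an error of at most $C\ell\eps_B/(\delta\rho_0)$. By \eqref{e.near}, the total error over all blocks is $O(\ell\delta K+\ell/\delta)=O(\ell\delta K)$. Thus
\begin{equation}\label{e.Lambda}
\int G\,d\Lambda=\sum_B\frac{n_B}{2\pi}\int_\R g_B(\theta)\Bigl(1+\frac{U(\tau_B+i\theta)}{2M}\Bigr)d\theta+O(\ell\delta K).
\end{equation}
For $j\in B$, \eqref{e.tent} shows that $\frac1{2\pi}\int G_B(t_j+i\theta)\,d\theta$ and $\frac1{2\pi}\int g_B$ are both within $\eps_B$ of $\frac12(\rho_0-|t_j|)^+$. By \eqref{e.rho} and \eqref{e.near}, it follows that
\begin{equation}\label{e.mass}
\int G\,d\bar\Lambda=\frac K2+O(\delta K),\qquad\sum_B\frac{n_B}{2\pi}\int_\R g_B=\frac K2+O(\delta K).
\end{equation}
Substitute \eqref{e.Lambda} and \eqref{e.mass} into \eqref{e.green} and use $\sigma U=M-h$. The result is
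\begin{equation}\label{e.key}
\frac K4\le\frac1{4\pi M}\sum_Bn_B\int_\R g_B(\theta)\,h(\tau_B+i\theta)\,d\theta+C\ell\delta K.
\end{equation}

\medskip\noindent\emph{Step 4: The bound on $M$.}
Let $\Lambda'$ be $\bar\Lambda$ if $\sigma=1$ and $\Lambda$ if $\sigma=-1$, so that $\Delta h\le2\pi\Lambda'$. Let $v$ be the sum of $h$ and the Green potential of $\Lambda'$ in $S$. Since $\Lambda'$ has a bounded density, $v$ is continuous. It is superharmonic in $S$, and $v\ge h\ge0$. By \eqref{e.Lambda} and \eqref{e.mass},
\[
v(0)=\int G\,d\Lambda'\le CK.
\]
Apply Proposition~\ref{p.harnack}, scaled to $S$, with $A=\ell$, and use $h\le2M$ where $|\theta|>\ell\rho_0$. This gives a constant $C_\delta$, depending only on $\delta$, such that
\[
\frac1{\rho_0}\int_\R h(t+i\theta)\,e^{-|\theta|/\rho_0}\,d\theta\le C_\delta K+4\delta M\qquad(|t|<\rho_0).
\]
By \eqref{e.gB} and \eqref{e.near}, the blocks with $|\tau_B|<\rho_0$ therefore contribute at most $C\ell K(C_\delta K/M+\delta)$ to the right-hand side of \eqref{e.key}. For the other blocks, \eqref{e.tent} gives $\frac1{2\pi}\int g_B\le\eps_B$, so together they contribute $O(\delta K)$. Dividing \eqref{e.key} by $K$, we obtain
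\[
\frac14\le C\ell\delta+\frac{C\ell\,C_\delta K}{M}.
\]
Fix $\delta$ so small that $C\ell\delta\le1/8$. Then $M\le8C\ell\,C_\delta K$, which is an absolute constant. By \eqref{e.reduce}, the points $z_j:=e^{w_j}$, taken in the original coordinates, have the required property.
\end{proof}

In the remaining proofs, we use without comment that a finite positive supremum of monomials is a multiple of a Jensen function. We abbreviate $\|\cdot\|_{A^p(\mu)}$ to $\|\cdot\|$ and put $u_k(r):=r^k/\|z^k\|$. For every $s<r_\mu$, we have $\|z^k\|\ge s^k\mu([s,r_\mu))^{1/p}$. Hence $u_k\to0$ locally uniformly on $[0,r_\mu)$.

\begin{proof}[Proof of Theorem~\ref{t.rigid}]
Suppose that no zero set of either space is a uniqueness set for the other. By Theorem~\ref{t.main}, $L^p(\mu)$ and $L^q(\nu)$ then contain the same Jensen functions. We may assume that $p\le q$.

The norms $\|u_k\|_{L^q(\nu)}$ are bounded. Otherwise, we could choose $k_j$ with $\|u_{k_j}\|_{L^q(\nu)}\ge4^j$, and $\sup_j2^{-j}u_{k_j}$ would lie in $L^p(\mu)\setminus L^q(\nu)$.

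Since $\int u_k^p\,d\mu=1$ and $u_k\to0$ locally uniformly, we can choose $k_j$ and disjoint intervals $I_j$ with $\int_{I_j}u_{k_j}^p\,d\mu\ge1/2$. The function $W:=\sup_{j\ge1}j^{-1/p}u_{k_j}$ satisfies
\[
\int W^p\,d\mu\ge\sum_j\frac1{2j}=\infty,\qquad\int W^q\,d\nu\le C\sum_jj^{-q/p}.
\]
This is a contradiction if $p<q$, so $p=q$. Finally, by Proposition~\ref{p.slopes}, each $M_p(\cdot,f)$ with $f\not\equiv0$ is comparable to a Jensen function. Thus $f\in A^p(\mu)$ if and only if $f\in A^p(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.random}\,{\rm(i)}]
Necessity is part of Theorem~\ref{t.main}. Suppose that $J:=J_\br\in L^p(\mu)$. Finitely many zeros do not matter in the disk, so assume that all $r_j\ge1/e$.

Let $a$ be uniform on the circle of radius $e^{-\lambda}$ and let $|z|=e^{-x}$, where $0<\lambda,x\le1$. Put
\[
b_a(z):=\frac{1-z/a}{1-\bar az},\qquad Y:=\log\Bigl|\frac{1-\bar az}{z-a}\Bigr|\ge0,\qquad L:=\log\E|b_a(z)|^p=p\lambda+\log\E e^{-pY}.
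\]
We claim that there is $c=c(p)\in(0,1)$ such that
\begin{equation}\label{e.factor}
L\le p\int_0^1(\lambda-csx)^+\,ds.
\end{equation}
The right-hand side is $p\lambda^2/(2cx)$ if $\lambda\le cx$, and is $p(\lambda-cx/2)$ otherwise.

If $\lambda\le x/2$, then $\E Y=\lambda$ and
\[
Y\le\log\frac{\sinh((x+\lambda)/2)}{\sinh((x-\lambda)/2)}\le\lambda\coth(x/4)\le\frac{5\lambda}x.
\]
Since $e^{-y}\le1-y+y^2/2$ for $y\ge0$, this gives $L\le c_1\lambda^2/x$ with $c_1:=3p^2$. For all $\lambda,x\le1$, we have
\[
1-\E e^{-pY}\ge\min\{1,p/2\}\,\bigl(1-\E e^{-2Y}\bigr)=\min\{1,p/2\}\,\frac{(1-e^{-2\lambda})(1-e^{-2x})}{1-e^{-2\lambda-2x}},
\]
so $L\le p\lambda-c_2\min\{\lambda,x\}$ for some $c_2=c_2(p)>0$. Put $c_3:=\min\{1/2,\,p/(2c_1)\}$ and $c:=c_3\min\{1,2c_2/p\}$. The first bound on $L$ gives \eqref{e.factor} for $\lambda\le cx$. It also gives $L\le p\lambda/2$, and hence \eqref{e.factor}, for $cx\le\lambda\le c_3x$. The second bound gives \eqref{e.factor} for $\lambda\ge c_3x$.

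Let $f_n$ be the product of the $b_a$ over the first $n$ points $a$ of the randomization. By independence, \eqref{e.factor} and the convexity of the exponential, for $|z|=r\in[1/e,1)$ and every $\beta>0$,
\begin{equation}\label{e.product}
\E|f_n(z)|^p\le\exp\int_0^1\log J(r^{cs})^p\,ds\le e^\beta\int_0^1s^\beta J(r^{cs})^p\,ds.
\end{equation}
For $0<s\le1$, we have $1-r^{1/s}\le(1-r)/s$. Doubling therefore gives $C$ and $\beta>0$ with $\hat\mu(r^{1/s})\le Cs^{-\beta}\hat\mu(r)$. Since $J$ is continuous and non-decreasing, integration over its level sets yields
\[
\int J(r^s)^p\,d\mu(r)\le Cs^{-\beta}\int J^p\,d\mu .
\]
Use this, with $cs$ in place of $s$, to integrate \eqref{e.product}. As integral means increase with the radius, we obtain $\sup_n\E\|f_n\|^p<\infty$.

By Fatou's lemma, a.s.\ some subsequence of $\langle f_n\rangle$ is bounded in $A^p(\mu)$, and hence is a normal family. Any limit $f$ of that subsequence lies in $A^p(\mu)$ and has $f(0)=1$. By Hurwitz's theorem, $Z(f)$ is the randomization of $\br$.
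\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.random}\,{\rm(ii)}]
Define the convex function
\[
\Psi(t):=\max_{k\ge0}\log u_k(e^t)\qquad(t<\log r_\mu).
\]
The numbers $c_k$ of Proposition~\ref{p.slopes} satisfy $c_k\|z^k\|\le\|f\|$, so
\begin{equation}\label{e.growth}
\log M_p(e^t,f)\le\Psi(t)+\log(C_p\|f\|)\qquad(0\not\equiv f\in A^p(\mu)).
\end{equation}
We first show that the second differences
\[
\Delta(t,y):=\Psi(t-y)-2\Psi(t)+\Psi(t+y),\qquad 0<y\le1,\quad t+2y<\log r_\mu,
\]
are unbounded. Since $\log\|z^k\|$ is convex in $k$, the slope of $\Psi$ jumps from $k$ to $k+1$ at $\log(\|z^{k+1}\|/\|z^k\|)$. For $B^p_\alpha(\C)$, this point is $\frac12\log(k/\alpha)+o(1)$ by Stirling's formula, and so $\Delta(t,1)\to\infty$ as $t\to\infty$.

For $r_\mu=1$, suppose that $\Delta(-3y,y)$ is bounded for $0<y\le1$. Then the right derivative satisfies $\Psi'(-x)-\Psi'(-7x/5)\le C/x$ for $x\le5/2$. Summing a geometric series gives $\Psi'(-x)\le C/x$ for $x\le1$. Take $x=\log(\|z^k\|/\|z^{k+1}\|)$, which tends to $0$ as $k\to\infty$. We get $kx\le C$, and convexity gives $\|z^k\|\le e^C\|z^{2k}\|$ for large $k$. Thus the moments $m_k:=\int r^{pk}\,d\mu$ satisfy $m_k\le Dm_{2k}$ for some $D$ and all $k$.

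This implies doubling by a standard argument (compare \cite{Pel}). Choose $j$ with $D^je^{-p(2^j-1)}\le1/2$. Splitting the integral at $1-1/k$, we have for $k\ge8$ that
\[
m_k\le D^jm_{2^jk}\le D^j\hat\mu(1-1/k)+m_k/2.
\]
Also $m_k\ge(1-4/k)^{pk}\hat\mu(1-4/k)$. Hence $\hat\mu(1-4/k)\le C\hat\mu(1-1/k)$, so $\mu$ is doubling, contrary to hypothesis.

In both cases, then, we can choose $t_k,y_k$ as above with $\Delta(t_k,y_k)\ge k^8+2k$ for $k\ge1$. For each of the five points $t_k+jy_k$, $-2\le j\le2$, select a function $u_m$ that attains the maximum defining $\Psi$ there, and multiply it by $e^{-k}$. Let $W$ be the supremum of $u_0$ and all these functions. Then
\[
\int W^p\,d\mu\le1+5\sum_ke^{-pk}<\infty,
\]
and $W=W(0)J_\br$ for a radial sequence $\br$ with positive terms. Moreover, $\log W(e^t)\le\Psi(t)$ everywhere, and $\log W(e^t)\ge\Psi(t)-k$ at the five points of stage $k$. Let $n_k$ be the number of $j$ with $|\log r_j-t_k|<y_k$. The second difference of $\log W(e^t)$ at $(t_k,y_k)$ is $\sum_j(y_k-|\log r_j-t_k|)^+$, so
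\[
n_ky_k\ge\Delta(t_k,y_k)-2k\ge k^8.
\]

Let $Z$ be the randomization of $\br$. Fix $k$, put $s_\pm:=e^{t_k\pm2y_k}$, and let $g(z,a)$ be the Green function of $\{|z|<s_+\}$. On the circle $\{|z|=s_-\}$, define
\[
S_k(z):=\sum_{a\in Z,\ |a|<s_+}\Bigl(g(z,a)-\log\frac{s_+}{\max\{|a|,s_-\}}\Bigr).
\]
The summands are independent, and each has mean $0$ over the circle. Consider one of the $n_k$ summands with $|\log|a|-t_k|<y_k$. It equals $\sum_{m\ge1}\beta_m\cos m\theta$, where $\theta=\arg(z/a)$ and
\[
\beta_m=\frac1m\Bigl(\frac{s_-}{|a|}\Bigr)^m\biggl(1-\Bigl(\frac{|a|}{s_+}\Bigr)^{2m}\biggr).
\]
We have $0\le\beta_m\le6y_ke^{-my_k}$ for all $m$, and $\beta_m\ge cy_k$ for $m\le1/y_k$, with $c>0$ absolute. So this summand is bounded by $6$ and has variance at least $c'y_k$. Condition on the other summands and apply the Berry--Esseen theorem to these $n_k$. For each $z$,
\[
\PP\bigl[|S_k(z)|\le2k^2\bigr]\le\frac{Ck^2}{\sqrt{n_ky_k}}\le\frac C{k^2}.
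\]
Write $\|\cdot\|_1$ for the mean absolute value over a circle. If $\|S_k\|_1\le k^2$, then $|S_k|\le2k^2$ on at least half of the circle. By Fubini's theorem, this has probability at most $2C/k^2$. The Borel--Cantelli lemma now shows that
\begin{equation}\label{e.large}
\text{a.s.}\quad\|S_k\|_1>k^2\quad\text{for all large }k.
\end{equation}

Suppose that $0\not\equiv f\in A^p(\mu)$ vanishes on $Z$. After dividing by a monomial, we may assume that $f(0)=W(0)$. Let $v_\pm:=\log|f|-\log W(s_\pm)$ on $\{|z|=s_\pm\}$. By Jensen's formula, $v_\pm$ has non-negative mean. By \eqref{e.growth}, the mean of $e^{pv_\pm}$ is at most $e^{p(k+O(1))}$, where $O(1)$ depends on $f$ but not on $k$. Hence
\[
\|v_\pm\|_1\le2\|\max\{v_\pm,0\}\|_1\le2k+O(1).
\]
On $\{|z|=s_-\}$, the Poisson--Jensen formula reads
\[
v_-=P[v_+]-S_k-Q,
\]
where $P[v_+]$ is the Poisson integral of $v_+$ and $Q\ge0$ is the Green potential of the zeros of $f$ not accounted for by $Z$. Taking means gives $\|Q\|_1\le\|v_+\|_1$. Therefore $\|S_k\|_1\le6k+O(1)$. This is impossible on the event \eqref{e.large}, so $Z$ is a.s.\ a uniqueness set.
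\end{proof}

\appendix
\section{A Weak Harnack Inequality}

Step 4 of the proof of Theorem~\ref{t.poly} uses the following form of a standard estimate. What matters there is that the constant does not deteriorate as the line approaches the boundary of the strip.

\begin{pro}\label{p.harnack}
For every $A\ge1$, there is $C_A<\infty$ such that every continuous superharmonic function $v\ge0$ on $\{t+i\theta:|t|<1\}$ satisfies
\[
\int_{-A}^Av(t+i\theta)\,d\theta\le C_Av(0)\qquad(|t|<1).
\]
\end{pro}

\begin{proof}
Write $D(w,r)$ for the disk of center $w$ and radius $r$. If $w$ is on the imaginary axis and $x\in D(w,1/8)$, then $D(w,3/4)\subset D(x,7/8)$, and the latter disk lies in the strip. The mean-value inequality gives
\[
\iint_{D(w,3/4)}v\le\pi\inf_{D(w,1/8)}v .
\]
Starting at $w=0$ and moving along the axis in steps of length $1/8$, we obtain
\begin{equation}\label{e.area}
\int_{-1/2}^{1/2}\int_{-2A}^{2A}v(t+i\theta)\,d\theta\,dt\le C_A'v(0).
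\end{equation}

Put $\kappa:=\pi/(4A)$. Let $b(\theta):=\cos\kappa\theta$ for $|\theta|\le2A$ and $b(\theta):=0$ otherwise, so that $-b''\le\kappa^2b$ in the sense of distributions. Define $a(t):=\int v(t+i\theta)b(\theta)\,d\theta$. Since $v\ge0$ and $\Delta v\le0$, we have $a''\le\kappa^2a$ in the sense of distributions. Equivalently, $a(t)/\cosh\kappa t$ is a concave function of $\tanh\kappa t$.

A non-negative concave function on a bounded interval is, on each compact subinterval, at least a fixed multiple of its supremum. Hence
\[
\sup_{|t|<1}a(t)\le C_A''\int_{-1/2}^{1/2}a(t)\,dt.
\]
Since $b\le1$ everywhere and $b\ge1/\sqrt2$ on $[-A,A]$, the result follows from \eqref{e.area}.
\end{proof}

\end{document}
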